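\documentclass[11pt, leqno]{article}
\usepackage{a4, indentfirst, amsmath, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\W}{W_0^{1,p}(\Omega)}

\begin{document}

\begin{center}
{\huge Positive solutions for $p$-Laplacian problems\\[0.2em]
via ground states of frozen potentials}\\[1.2em]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We give a short proof of the theorem of \'Cwiszewski and Maciejewski that the Dirichlet
problem for $-\Delta_p u=f(x,u)$ has a nontrivial nonnegative solution whenever the limits
of $f(x,s)/s^{p-1}$ at zero and at infinity lie on opposite sides of the principal
eigenvalue. The unknown function is replaced by a bounded potential and an amplitude in
$[0,\infty]$. These range over a compact set, and one application of the
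Schauder--Tychonoff theorem settles both cases of the theorem, with no topological degree,
minimax principle or a priori bounds for solutions. The facts about eigenfunctions that we
use are proved in full. The argument works for every $p>1$ and every bounded domain.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq 1$, be a bounded domain, let $1<p<\infty$ and let
$f:\Omega\times[0,\infty)\to\R$ be a Carath\'eodory function, which may change sign.
Consider the problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
-\Delta_p u=f(x,u) & \mbox{in }\Omega,\\
u\geq 0 & \mbox{in }\Omega,\\
u=0 & \mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\Delta_p u:=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$. A {\em weak solution} of
(\ref{P}) is a nonnegative $u\in\W$ satisfying
$$
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\dx=\int_\Omega f(x,u)\,\varphi\dx
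\quad\mbox{for every }\varphi\in\W .
$$

When $f$ grows like $s^{p-1}$, such solutions are usually found in one of two ways.
\'Cwiszewski and Maciejewski \cite{CM} construct a topological degree in the cone of
nonnegative functions and compute it on small and on large balls. A shorter way is
variational: the energy is minimized if it is coercive, and the mountain pass theorem is
applied if it is not. For the mountain pass argument with $p=2$ see Zhang, Li, Liu and Feng
\cite{ZLLF} and Lucia, Magrone and Zhou \cite{LMZ}; for closely related results with general
$p$ see de Paiva \cite{dP}. Both methods require a bound, on the solutions along a homotopy
or on Palais--Smale sequences. To get it one rescales an unbounded sequence, passes to the
limit in the quasilinear equation, and excludes the limit by a nonexistence theorem for
nonnegative eigenfunctions.

In this paper we avoid that step altogether, along with the degree and the mountain pass
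theorem. We prove the following criterion, which for $p\geq 2$ and smooth $\partial\Omega$
is the main result \cite[Theorem 1.1]{CM}.

\begin{Th}\label{main}
Let $\rho_0,\rho_\infty\in L^\infty(\Omega)$ and $C>0$ be such that
\begin{gather}
|f(x,s)|\leq C(1+s^{p-1})\quad\mbox{for all $s\geq 0$ and a.e. }x\in\Omega,\label{growth}\\
\lim_{s\to 0^+}\frac{f(x,s)}{s^{p-1}}=\rho_0(x),\quad
\lim_{s\to\infty}\frac{f(x,s)}{s^{p-1}}=\rho_\infty(x)
\quad\mbox{uniformly in }x\in\Omega.\label{limits}
\end{gather}
Assume that either $\rho_0<\lambda_{1,p}<\rho_\infty$ a.e. in $\Omega$, or
$\rho_\infty<\lambda_{1,p}<\rho_0$ a.e. in $\Omega$. Then {\em (\ref{P})} has a weak
solution $u\in\W$ with $u>0$ a.e. in $\Omega$.
\end{Th}

As in \cite{CM}, $\lambda_{1,p}$ denotes the least $\lambda\in\R$ for which
$-\Delta_p u=\lambda u^{p-1}$ has a nonzero nonnegative weak solution in $\W$.

The idea is as follows. Every potential $V\in L^\infty(\Omega)$ has a principal eigenvalue
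$\mu(V)$ and a positive normalized ground state $w_V$, which solves
$-\Delta_p w_V=(V+\mu(V))w_V^{p-1}$. Put $g(x,s):=f(x,s)/s^{p-1}$. Then $u=tw_V$, $t>0$,
solves (\ref{P}) as soon as
\begin{equation}\label{system}
V=g(\cdot,tw_V),\qquad \mu(V)=0 .
\end{equation}
We take $V$ and $t$ as the unknowns. As $g$ is bounded, $V$ can be confined to a ball of
$L^\infty(\Omega)$, which is weak$^*$ compact. As $g$ has limits at $0$ and $\infty$, we can
let $t$ run over the compact interval $[0,\infty]$. At its endpoints the first equation reads
$V=\rho_0$ and $V=\rho_\infty$, and the Rayleigh quotient shows that $\mu(\rho_0)$ and
$\mu(\rho_\infty)$ have opposite signs. So (\ref{system}) can be solved by an intermediate
value argument, in which it does not matter which of the two signs is positive.

The ingredients have a history. Applying Schauder's theorem to eigenfunctions of a problem
with frozen coefficients goes back at least to Wolkowisky's work \cite{Wo} on
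Sturm--Liouville problems. Our treatment of the amplitude is akin to the Poincar\'e--Miranda
theorem and to Kwong's derivation \cite{Kw} of Krasnosel'skii's cone theorem from
Schauder's. Sign conditions on $\mu(\rho_0)$ and $\mu(\rho_\infty)$ appear, for decreasing
$g(x,\cdot)$, in Brezis and Oswald \cite{BO} and D\'{\i}az and Sa\'a \cite{DS}. Positivity
and uniqueness of ground states are well known, see Lindqvist \cite{Li} and Cuesta and Ramos
Quoirin \cite{CR}. We include short proofs of both, which need neither regularity theory nor
Harnack's inequality. They combine the convexity argument of \cite{DS} and of Belloni and
Kawohl \cite{BK} with a truncation of a kind familiar from potential theory; maxima of
eigenfunctions are used in a related way by Kawohl and Lindqvist \cite{KL}. Our contribution
is the reduction of Theorem \ref{main} to the system (\ref{system}) on a compact set that
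includes the amplitudes $0$ and $\infty$.

Section 2 contains the intermediate value argument and Section 3 the properties of ground
states. In Section 4 we put the two together and deduce Theorem \ref{main}.

\medskip
\noindent{\bf Notation}\\
\indent The norm of $L^q(\Omega)$ is written $\|\cdot\|_q$, and $\mathbf 1_A$ is the
indicator function of a set $A$. Relations between functions are meant almost everywhere.
Concerning Sobolev functions, we use the compactness of the embedding
$\W\subset L^p(\Omega)$, the product and chain rules, and the facts that $\W$ is closed under
$\min$ and $\max$ and that $\nabla u=\nabla v$ on $\{u=v\}$; see \cite[Chapter 7]{GT}.

\section{An intermediate value theorem for fixed points}

Our only topological tool is the Schauder--Tychonoff theorem (see \cite{GD}): {\em a
continuous map of a nonempty compact convex subset of a Hausdorff locally convex space into
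itself has a fixed point.}

\begin{Prop}\label{ivt}
Let $K$ be a compact convex subset of a Hausdorff locally convex space, and let
$G:K\times[0,\infty]\to K$ and $\mu:K\to\R$ be continuous. Suppose that, for some
$\rho_0,\rho_\infty\in K$,
$$
G(\cdot,0)\equiv\rho_0,\qquad G(\cdot,\infty)\equiv\rho_\infty,\qquad
\mu(\rho_0)\,\mu(\rho_\infty)<0 .
$$
Then there are $V\in K$ and $t\in(0,\infty)$ such that $G(V,t)=V$ and $\mu(V)=0$.
\end{Prop}
{\bf Proof:} Let $P:\R\to[0,1]$ be the nearest point projection and put
$t(\theta):=\theta/(1-\theta)$, with $t(1):=\infty$. The continuous map
$$
(V,\theta)\ \longmapsto\ \Big(G\big(V,t(\theta)\big),\ P\big(\theta+\mu(\rho_0)\mu(V)\big)\Big)
$$
of $K\times[0,1]$ into itself has a fixed point $(V,\theta)$. If $\theta=0$, then $V=\rho_0$
and $\theta=P(\mu(\rho_0)^2)>0$, which is absurd. If $\theta=1$, then $V=\rho_\infty$ and
$\theta=P(1+\mu(\rho_0)\mu(\rho_\infty))<1$, which is absurd too. Hence $0<\theta<1$, and so
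$\theta=P(\theta+\mu(\rho_0)\mu(V))$ forces $\mu(V)=0$. \hfill$\square$

\section{Ground states for $p$-Laplacian with a potential}

Let $S:=\{u\in\W\mid u\geq 0,\ \|u\|_p=1\}$ and, for $V\in L^\infty(\Omega)$, put
$$
E_V(u):=\int_\Omega\big(|\nabla u|^p-V|u|^p\big)\dx,\qquad
\mu(V):=\inf_{u\in S}E_V(u)\geq-\|V\|_\infty .
$$
A {\em ground state} of $V$ is a function $w\in S$ with $E_V(w)=\mu(V)$. Since $E_V$ is
$p$-homogeneous and $E_V(|u|)=E_V(u)$, we have
\begin{equation}\label{Q}
Q(u):=E_V(u)-\mu(V)\|u\|_p^p\geq 0\quad\mbox{for all }u\in\W,
\end{equation}
and $Q$ vanishes at all multiples of ground states.

\begin{Prop}\label{gs}
{\em (i)} Each $V\in L^\infty(\Omega)$ has exactly one ground state $w_V$. It is positive
a.e. and satisfies, in the weak sense,
\begin{equation}\label{EL}
-\Delta_p w_V=(V+\mu(V))\,w_V^{p-1}.
\end{equation}
{\em (ii)} If $V_n\to V$ weak$^*$ in $L^\infty(\Omega)$, then $\mu(V_n)\to\mu(V)$ and
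$w_{V_n}\to w_V$ in $L^p(\Omega)$.
\end{Prop}

The first of the next two lemmas will give existence and continuity, and the second
positivity and uniqueness.

\begin{Lem}\label{compact}
Let $V_n\to V$ weak$^*$ in $L^\infty(\Omega)$, $u_n\in S$ and
$\limsup_n E_{V_n}(u_n)\leq\mu(V)$. Then, along a subsequence, $(u_n)$ converges in
$L^p(\Omega)$ to a ground state of $V$, and $E_{V_n}(u_n)\to\mu(V)$.
\end{Lem}
{\bf Proof:} The sequence $(V_n)$ is bounded in $L^\infty(\Omega)$, so $(u_n)$ is bounded in
$\W$. Along a subsequence, $u_n\to w\in S$ weakly in $\W$ and strongly in $L^p(\Omega)$. Then
$u_n^p\to w^p$ in $L^1(\Omega)$, whence $\int_\Omega V_nu_n^p\dx\to\int_\Omega Vw^p\dx$. By
the weak lower semicontinuity of $\|\nabla\cdot\|_p$,
$$
\mu(V)\leq E_V(w)\leq\liminf_n E_{V_n}(u_n)\leq\limsup_n E_{V_n}(u_n)\leq\mu(V),
$$
and both assertions follow. \hfill$\square$

\begin{Lem}\label{trunc}
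If $w$ is a ground state of $V$ and $\chi_n:=\min\{nw,1\}$, then $\nabla\chi_n\to 0$ in
$L^1_{\rm loc}(\Omega)$.
\end{Lem}
{\bf Proof:} Fix a ball $B$ with $\overline B\subset\Omega$ and a nonnegative
$\eta\in C_c^\infty(\Omega)$ equal to $1$ on $B$. Comparing the integrands pointwise, we find
$$
Q(\min\{nw,\eta\})+Q(\max\{nw,\eta\})=Q(nw)+Q(\eta)=Q(\eta).
$$
By (\ref{Q}), $Q(\min\{nw,\eta\})\leq Q(\eta)$, and therefore
$$
\int_B|\nabla\chi_n|^p\dx\leq\int_\Omega|\nabla\min\{nw,\eta\}|^p\dx
\leq Q(\eta)+\|V+\mu(V)\|_\infty\|\eta\|_p^p=:M .
$$
Moreover, $\nabla\chi_n=0$ outside the sets $A_n:=\{0<w<1/n\}$, which decrease to the empty
set. H\"older's inequality gives
$\int_B|\nabla\chi_n|\dx\leq M^{1/p}|A_n|^{1-1/p}\to 0$. \hfill$\square$

\medskip
\noindent{\bf Proof of Proposition \ref{gs}:} (i) Lemma \ref{compact}, applied to $V_n=V$ and
a minimizing sequence, shows that a ground state exists. Any ground state $w$ minimizes the
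differentiable functional $Q$ on all of $\W$, and $Q'(w)=0$ is the equation (\ref{EL}).

The functions $\chi_n$ of Lemma \ref{trunc} tend to $\mathbf 1_{\{w>0\}}$ in $L^1(\Omega)$,
so this indicator has zero distributional gradient. Since $\Omega$ is connected, it is
constant. As $w\neq 0$, we conclude that $w>0$ a.e.

Now let $u$ and $v$ be ground states of $V$, and put $w:=\big((u^p+v^p)/2\big)^{1/p}$. By the
chain rule,\footnote{Apply it to $\big((|u|^p+|v|^p)/2+\varepsilon^p\big)^{1/p}-\varepsilon$,
a $C^1$ function of $(u,v)$ that vanishes at the origin and has partial derivatives bounded
by $1$, and let $\varepsilon\to 0^+$ using dominated convergence.} $w\in S$ and
$$
\frac{\nabla w}{w}=a\,\frac{\nabla u}{u}+(1-a)\,\frac{\nabla v}{v},
\qquad\mbox{where }a:=\frac{u^p}{u^p+v^p}\in(0,1).
$$
The function $|\cdot|^p$ is strictly convex on $\R^N$, so
$|\nabla w|^p\leq(|\nabla u|^p+|\nabla v|^p)/2$, with equality only where
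$\nabla u/u=\nabla v/v=\nabla w/w$. Strict inequality on a set of positive measure would give
$E_V(w)<\mu(V)$. Hence $w$ is a ground state and $\nabla u=(u/w)\nabla w$ a.e. With
$\chi_n:=\min\{nw,1\}$, the quotient rule now shows that the Sobolev functions
$$
h_n:=\frac{u}{\max\{w,1/n\}}\qquad\mbox{satisfy}\qquad
\nabla h_n=n\,\mathbf 1_{\{w\leq 1/n\}}\nabla u=\frac uw\,\nabla\chi_n .
$$
Since $0\leq u/w\leq 2^{1/p}$, we have $h_n\to u/w$ in $L^1(\Omega)$ and, by Lemma
\ref{trunc}, $\nabla h_n\to 0$ in $L^1_{\rm loc}(\Omega)$. Thus $u/w$ is constant. The
normalization gives $u=w$, that is $u=v$.

(ii) We have $E_{V_n}(w_{V_n})=\mu(V_n)\leq E_{V_n}(w_V)\to E_V(w_V)=\mu(V)$. So Lemma
\ref{compact} applies to every subsequence of $(w_{V_n})$, and by (i) the limit it produces
is always $w_V$. \hfill$\square$

\section{Positive solutions of elliptic problems with $p$-Laplacian}

We can now solve the system (\ref{system}).

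\begin{Th}\label{general}
Suppose that there is $c>0$ such that, for a.e. $x\in\Omega$, the quotient
$g(x,s):=f(x,s)/s^{p-1}$ satisfies $|g(x,s)|\leq c$ for all $s>0$ and has limits $\rho_0(x)$
as $s\to 0^+$ and $\rho_\infty(x)$ as $s\to\infty$. If $\mu(\rho_0)\,\mu(\rho_\infty)<0$,
then {\em (\ref{P})} has a weak solution which is positive a.e.
\end{Th}
{\bf Proof:} Put $g(x,0):=\rho_0(x)$ and $g(x,\infty):=\rho_\infty(x)$, so that $g(x,\cdot)$
is continuous on $[0,\infty]$ for a.e. $x$. Let
$K:=\{V\in L^\infty(\Omega)\mid\|V\|_\infty\leq c\}$ carry the weak$^*$ topology. This convex
set is compact by the Banach--Alaoglu theorem, and metrizable because $L^1(\Omega)$ is
separable. By Proposition \ref{gs} (ii), $\mu$ is continuous on $K$. Since $0<w_V<\infty$
a.e., the formula
$$
G(V,t)(x):=g\big(x,t\,w_V(x)\big)
$$
defines a map $G:K\times[0,\infty]\to K$ with $G(\cdot,0)\equiv\rho_0$ and
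$G(\cdot,\infty)\equiv\rho_\infty$.

To see that $G$ is continuous, let $(V_n,t_n)\to(V,t)$. By Proposition \ref{gs} (ii), every
subsequence has a further subsequence along which $w_{V_n}\to w_V$ a.e. The limit is positive
and finite a.e., so along it $t_nw_{V_n}\to tw_V$ a.e. in $[0,\infty]$, even if $t=0$ or
$t=\infty$. Hence $G(V_n,t_n)\to G(V,t)$ a.e., and weak$^*$ by dominated convergence.

Proposition \ref{ivt} yields $V\in K$ and $t\in(0,\infty)$ with $V=g(\cdot,tw_V)$ and
$\mu(V)=0$. Multiplying (\ref{EL}) by $t^{p-1}$, we see that $u:=tw_V$ satisfies
$-\Delta_p u=Vu^{p-1}=f(x,u)$ weakly. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} We check the assumptions of Theorem
\ref{general}. By (\ref{limits}) there is $\delta>0$ such that
$|g(x,s)|\leq\|\rho_0\|_\infty+1$ for $0<s\leq\delta$, and by (\ref{growth})
$|g(x,s)|\leq C(1+\delta^{1-p})$ for $s\geq\delta$. Thus $g$ is bounded.

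Next, $\lambda_{1,p}=\mu(0)$. Indeed, the ground state $w_0$ of the zero potential solves
$-\Delta_p u=\lambda u^{p-1}$ with $\lambda=\mu(0)$, while testing this equation with any
nonzero solution $u\geq 0$ gives $\lambda=\|\nabla u\|_p^p/\|u\|_p^p\geq\mu(0)$.
Consequently, for $\rho\in L^\infty(\Omega)$,
\begin{align*}
\mu(\rho)=E_\rho(w_\rho)&\geq\int_\Omega(\lambda_{1,p}-\rho)\,w_\rho^p\dx>0
&&\mbox{if }\rho<\lambda_{1,p}\mbox{ a.e.},\\
\mu(\rho)\leq E_\rho(w_0)&=\int_\Omega(\lambda_{1,p}-\rho)\,w_0^p\dx<0
&&\mbox{if }\rho>\lambda_{1,p}\mbox{ a.e.}
\end{align*}
In either case of the theorem this gives $\mu(\rho_0)\,\mu(\rho_\infty)<0$, and Theorem
\ref{general} applies. \hfill$\square$

\end{document}
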